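\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title[The stabilization time of the pile process]{The stabilization time of the pile process and a nonlinear diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the pile process, a vertex with a lower neighbour passes one particle to a neighbour of minimal height, until all heights are equal. For $n$ particles started at one vertex of the $n$-cycle, Benjamini and Shellef bounded the expected number of steps between constant multiples of $n^2$ and $n^3$, and their simulations pointed to $n^3$. We prove that the number of steps, divided by $n^3$, converges in $L^1$ to a positive constant. A law of large numbers holds for every limiting initial profile. The constant is a space-time integral along the solution of an explicit nonlinear diffusion equation, which we identify as the hydrodynamic limit of the process.
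\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a heap of particles is levelled by local moves, each of which sends one particle to the lowest neighbouring site. How many moves are spent before the heap is flat? We study this question for the \emph{pile process} of Benjamini and Shellef \cite{BS} on the cycle $\Z_n=\Z/n\Z$. A configuration $\eta$ places $n$ particles on the cycle, with $\eta_x$ of them at $x$. A vertex is \emph{free} if it has a neighbour of smaller height. At each step a free vertex is chosen uniformly, and one of its particles moves to a neighbour of minimal height, ties being broken uniformly. The process stops when $\eta\equiv1$. Let $\tau_n$ be the number of steps.

\begin{problem}\label{prob}
Start with all $n$ particles at one vertex. Determine the order of growth of $\E\tau_n$.
\end{problem}

It is proved in \cite{BS} that $cn^2\le\E\tau_n\le Cn^3$, and simulations reported there suggest that the true order is near $n^3$. The lower bound is the cost of transporting the particles to their final positions. The issue is therefore whether almost all moves are wasted. This cannot be read off from a single step: unless the two neighbours have equal heights, the direction of the move is forced.

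\medskip

We solve Problem~\ref{prob} and find the leading asymptotics. For $\lambda=j+r$ with $j\in\Z$ and $0\le r<1$, put
\begin{equation}\label{eq:phi}
z=\frac{r}{1-r+\sqrt{r^2+(1-r)^2}},\qquad
\varphi(\lambda)=j+z,\qquad a(\lambda)=2z(1-r).
\end{equation}
For a probability measure $\mu$ on $\T=\R/\Z$, let $\rho$ solve
\begin{equation}\label{eq:PDE}
\partial_t\rho=\partial_s^2\varphi(\rho)\quad\text{in }(0,\infty)\times\T,\qquad\rho(0)=\mu .
\end{equation}
Our main result, Theorem~\ref{thm:main}, reads as follows.

\medskip
{\it If the rescaled initial configurations converge weakly to $\mu$, then
\[
\frac{\tau_n}{n^3}\longrightarrow c(\mu):=\int_0^\infty\!\!\int_\T a(\rho(t,s))\,ds\,dt\qquad\text{in }L^1 .
\]
The constant $c(\mu)$ is finite, and it is positive unless $\mu$ is Lebesgue measure.}
\medskip

\noindent Along the way we obtain the following.
\begin{itemize}
\item[(a)] (Corollary~\ref{cor:pile}) For a single pile, $\E\tau_n\sim c(\delta_0)n^3$ with $c(\delta_0)>1/1600$.
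\item[(b)] (Theorem~\ref{thm:upper}) From any configuration with $k$ empty vertices, $\E\tau_n\le36n^2k$.
\item[(c)] (Theorem~\ref{thm:hydro}) In continuous time and under diffusive scaling, the height profile converges to the solution of \eqref{eq:PDE}.
\end{itemize}
For a single pile, (b) gives the upper bound of \cite{BS}. We need its dependence on $k$ to control the final stage of the process.

\subsection{The connection between the pile process, exclusion, and equation \eqref{eq:PDE}}
Cut a configuration into its horizontal layers. As long as no particle drops to a lower layer, each layer performs an exclusion process with speed change. This exclusion process is one of the reversible gradient lattice gases of Katz, Lebowitz and Spohn \cite{KLS}. The hydrodynamic limit of such gases was established by Funaki, Handa and Uchiyama \cite{FHU}.

The pile process itself is not reversible, and its layers interact. We show that the failure of the gradient identity is bounded, vertex by vertex, by the rate at which $\sum_x\eta_x^2$ decreases (Lemma~\ref{lem:layers}). After a short initial period the total error is negligible. Locally only one layer is then active, and this explains the periodic form of $\varphi$ and $a$. The value $a(\lambda)$ is the proportion of free vertices in equilibrium at mean height $\lambda$.

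To identify the limit we use local equilibrium in the manner of \cite{GPV}, together with the $H^{-1}$ method of Chang and Yau \cite{CY}. The latter was applied to internal aggregation by Gravner and Quastel \cite{GQ}. A hydrodynamic limit only describes times of order $n^2$, whereas $\tau_n$ counts all steps until absorption. The remaining steps are controlled by an interaction energy between empty vertices and surplus particles (Section~\ref{sec:upper}).

\subsection{Remarks on future work}
We do not know a closed form for $c(\delta_0)$, nor the order of the fluctuations of $\tau_n$. Our argument uses an identity for the current that is particular to the cycle, and it does not cover tori of higher dimension.

\section{Preliminaries}

Throughout, $n\ge3$. This section fixes notation and states the two results from the literature that we use.

\subsection{Notation}
\begin{itemize}
\item $\N=\{0,1,2,\dots\}$. Functions on $\Z_n$ are also regarded as periodic functions on $\Z$, and $(\theta_x\eta)_y=\eta_{x+y}$.
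\item $\Delta f_x=f_{x+1}+f_{x-1}-2f_x$ and $\pi[f]=n^{-1}\sum_{x\in\Z_n}f_x\delta_{x/n}$.
\item $\chi_x$ is the indicator that $x$ is free, and $F=\sum_x\chi_x$.
\item $d_x=(\eta_x-\min(\eta_{x-1},\eta_{x+1})-1)_+$ is the number of layers by which a particle leaving $x$ drops, and $D=\sum_xd_x$.
\item $S=\sum_x\eta_x^2$, and $k$ is the number of empty vertices.
\item $h_x=\eta_x-\frac12(\eta_x-\max(\eta_{x-1},\eta_{x+1}))_+$, so that $\eta_x/2\le h_x\le\eta_x$.
\item A function on $\N^\Z$ is \emph{local} if it depends on finitely many coordinates.
\end{itemize}

\subsection{The process in continuous time}
Let every free vertex move a particle at rate one. The sequence of configurations visited is the pile process. Write $q(\eta;x,y)\in\{0,\frac12,1\}$ for the rate of a move from $x$ to $y=x\pm1$, so that $\sum_yq(\eta;x,y)=\chi_x$. Write $\cL$ for the generator. The same rates define $\cL g$ for bounded local functions $g$ on $\N^\Z$, and $\cL g$ is again bounded and local. By the compensation formula for counting processes,
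\begin{equation}\label{eq:comp}
\E\tau_n=\E\int_0^\infty F(t)\,dt,\qquad
\E\Big(\tau_n-\int_0^\infty F(t)\,dt\Big)^2=\E\tau_n ,
\end{equation}
whenever $\E\tau_n<\infty$.

\subsection{The limiting equation}
In \eqref{eq:phi}, $z$ is the solution in $[0,1)$ of
\begin{equation}\label{eq:rz}
r=\frac{2z}{1+2z-z^2}.
\end{equation}
The derivative of the right side is $2(1+z^2)/(1+2z-z^2)^2\in[\frac12,4]$. Hence $\varphi$ is increasing on $\R$ with $\frac14\le\varphi'\le2$ almost everywhere, and it fixes the integers. From \eqref{eq:rz} we also get
\begin{equation}\label{eq:alg}
r\le2z,\qquad r-z=\tfrac12r(1-z)^2,\qquad a(\lambda)=r(1-z^2).
\end{equation}

For a distribution $v$ on $\T$ of mean zero, let $\|v\|^2=\sum_{j\ne0}|\hat v(j)|^2/(2\pi j)^2$ be its squared $H^{-1}$ norm. If $v$ is a signed measure, then
\begin{equation}\label{eq:kernel}
\|v\|^2=-\frac12\iint\kappa(s-s')\,dv(s)\,dv(s'),\qquad\kappa(s)=s(1-s)\quad(0\le s\le1).
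\end{equation}
As $\kappa$ is continuous on $\T$, this norm is continuous along weakly convergent sequences of signed measures of mass zero. For a probability measure $\mu$ we have $\|\mu-1\|^2\le\frac1{12}$.

The operator $v\mapsto-\partial_s^2\varphi(1+v)$ is Lipschitz and strongly monotone on the mean-zero subspace of $L^2(\T)$, with $H^{-1}$ as pivot space. The theory of monotone evolution equations therefore gives the following.

\begin{theorem}[{\cite[Chapter 2]{Lions}}]\label{thm:Lions}
For every probability measure $\mu$ on $\T$, equation \eqref{eq:PDE} has a unique distributional solution $\rho$ such that $\rho-1$ belongs to $L^2((0,T)\times\T)\cap C([0,T];H^{-1})$ for all $T$. Moreover, if $v$ has mean zero, belongs to this space, and satisfies $\partial_tv=\partial_s^2w$ with $w\in L^2((0,T)\times\T)$, then
\begin{equation}\label{eq:energy}
\|v(T)\|^2+2\int_0^T\!\!\int_\T vw=\|v(0)\|^2 .
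\end{equation}
\end{theorem}

Taking $v=\rho-1$ and $w=\varphi(\rho)-1$ gives
\begin{equation}\label{eq:L2}
\int_0^\infty\!\!\int_\T(\rho-1)^2\le\frac16 .
\end{equation}

\subsection{Exclusion with speed change}
On configurations $\sigma$ with values in $\{0,1\}$, the rate of a move from $x$ to $y=x\pm1$ is
\[
b(\sigma;x,y)=\tfrac12\sigma_x(1-\sigma_y)(1+\sigma_{2x-y}).
\]
Checking the four values of $(\sigma_x,\sigma_{x+1})$ gives the gradient identity
\begin{equation}\label{eq:grad}
b(\sigma;x,x+1)-b(\sigma;x+1,x)=h_x(\sigma)-h_{x+1}(\sigma).
\end{equation}
Every exchange of a particle with an adjacent hole has positive rate, and detailed balance holds for the weight $2^{-\sum_x\sigma_x\sigma_{x+1}}$. The Gibbs measures of this weight, with an arbitrary chemical potential, are the stationary Markov chains $\nu_r$, $0<r<1$, with transition probabilities
\[
p(1,1)=z,\qquad p(0,1)=\frac{2z}{1+z},\qquad z=\varphi(r).
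\]
Indeed these are exactly the chains with $p(1,1)p(0,0)=\frac12p(0,1)p(1,0)>0$. By \eqref{eq:rz}, $\nu_r$ has density $r$. Let $\nu_0$ and $\nu_1$ be the point masses at the two constant configurations. Georgii's classification of shift-invariant stationary measures of exclusion processes with detailed balance specializes as follows.

\begin{theorem}[{\cite[Chapters 3 and 5]{Georgii}}]\label{thm:Georgii}
Every shift-invariant stationary probability measure of the process on $\{0,1\}^\Z$ with rates $b$ is a mixture of the measures $\nu_r$, $0\le r\le1$.
\end{theorem}

For $\lambda=j+r$ with $j\in\N$ and $0\le r<1$, let $\nu_\lambda$ be the law of $j+\sigma$, where $\sigma$ has law $\nu_r$. Each $\nu_\lambda$ is ergodic under shifts.

\begin{lemma}\label{lem:means}
The expectations of $\eta_0$, $h_0$, $\chi_0$ and $\eta_0h_0-\frac12\chi_0$ under $\nu_\lambda$ are, respectively, $\lambda$, $\varphi(\lambda)$, $a(\lambda)$ and $\lambda\varphi(\lambda)$.
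\end{lemma}

\begin{proof}
Let first $\lambda=r\in(0,1)$. Given $\sigma_0=1$, the two neighbours are independent and each is occupied with probability $z$. By \eqref{eq:alg},
\[
\E h_0=r-\tfrac12r(1-z)^2=z,\qquad \E\chi_0=r(1-z^2)=2z(1-r).
\]
Since $\sigma_0h_0=h_0$, the last expectation is $z-z(1-r)=rz$. These formulas are trivial for $r=0$. Adding $j$ to all heights adds $j$ to $\eta_0$ and to $h_0$, and leaves $\chi_0$ unchanged. The last expectation becomes $j^2+j(r+z)+rz=(j+r)(j+z)$.
\end{proof}

\section{Layers and dissipation}

We now compare the pile process with the motion of its layers, and use the comparison to control the first $n^{3/2}$ units of time. The layers of $\eta$ are $\sigma^j_x=\one\{\eta_x\ge j\}$, $j\ge1$. Note that
\[
\eta=\sum_j\sigma^j,\qquad h_x(\eta)=\sum_jh_x(\sigma^j).
\]

\subsection{An approximate gradient identity}

\begin{lemma}\label{lem:layers}
Let $\eta:\Z_n\to\N$ have any total mass.
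\begin{itemize}
\item[(a)] $\cL S=-2D$.
\item[(b)] If $d_x=0$, then $b(\sigma^j;x,y)=q(\eta;x,y)\one\{j=\eta_x\}$ for all $j$ and $y$, and a move from $x$ changes only the layer $\eta_x$. If $d_x\ge1$, then $\sum_{j,y}b(\sigma^j;x,y)\le4d_x$.
\item[(c)] For every $G:\Z_n\to\R$,
\[
\Big|\sum_{x,y}q(\eta;x,y)(G_y-G_x)-\sum_xh_x\Delta G_x\Big|\le5D\max_x|G_{x+1}-G_x| .
\]
\end{itemize}
Parts of (b) concern only the heights at $x-1,x,x+1$, so (b) also holds on $\Z$.
\end{lemma}

\begin{proof}
A move from $x$ to $y$ lowers $S$ by $2(\eta_x-\eta_y-1)=2d_x$. A vertex that is not free has $d_x=0$. This proves (a).

Suppose that $d_x=0$. Both neighbours have height at least $\eta_x-1$, so only the top layer at $x$ can have an adjacent hole. In that layer the rate towards $y$ is $1$ if $y$ is the only lower neighbour, and $\frac12$ if both neighbours are lower. In the latter case they have equal heights. These are the rates $q$. If $d_x\ge1$, then
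\[
\sum_{j,y}b(\sigma^j;x,y)\le\sum_y(\eta_x-\eta_y)_+\le2(d_x+1)\le4d_x .
\]
This proves (b).

By \eqref{eq:grad} and summation by parts, every layer satisfies
\begin{equation}\label{eq:sbp}
\sum_{x,y}b(\sigma;x,y)(G_y-G_x)=\sum_xh_x(\sigma)\Delta G_x .
\end{equation}
Sum \eqref{eq:sbp} over the layers. By (b), the rates $q$ and $\sum_jb$ differ only at vertices with $d_x\ge1$. At such a vertex their total difference is at most $1+4d_x\le5d_x$. This gives (c).
\end{proof}

\subsection{The initial period}
For a single pile, $S(0)=n^2$, and the error allowed by Lemma~\ref{lem:layers}(c) is as large as the main term. The next lemma shows that $S$ becomes small before the profile has moved. From now on,
\[
t_0=n^{3/2}.
\]

\begin{lemma}\label{lem:initial}
Uniformly over initial configurations of $n$ particles, the following hold.
\begin{itemize}
\item[(a)] $2\E\int_{t_0}^\infty D\,dt\le\E S(t_0)\le Cn^{3/2}$.
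\item[(b)] For every $G\in C^2(\T)$,
\[
\E\Big|\int G\,d\pi[\eta(t_0)]-\int G\,d\pi[\eta(0)]\Big|\le C_Gn^{-1/4}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $M=\max_x\eta_x$, so that $S\le nM$. Suppose that $S\ge4n^{3/2}$, and hence $M\ge4\sqrt n$. Start at a vertex of height $M$ and walk to the right until the height is at most $M/2$. This takes at most $2n/M$ steps, and the step from $x$ descends by at most $d_x+1$. Therefore
\[
D\ge\frac M2-\frac{2n}M\ge\frac M4\ge\frac S{4n}.
\]
By Lemma~\ref{lem:layers}(a), every configuration satisfies $\cL S\le-(S-4n^{3/2})/(2n)$. Thus
\[
\E S(t)\le4n^{3/2}+n^2e^{-t/(2n)}.
\]
Take $t=t_0$. The first inequality in (a) follows from Lemma~\ref{lem:layers}(a) and Dynkin's formula.

(b) Let $H=\lceil n^{3/4}\rceil$ and $\tilde\eta=\min(\eta,H)$. If $\eta_x\le H$, then $q(\eta;x,\cdot)=q(\tilde\eta;x,\cdot)$. There are at most $n/H$ other vertices. Lemma~\ref{lem:layers}(c), applied to $\tilde\eta$, gives
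\[
\Big|\cL\int G\,d\pi[\eta]\Big|\le\frac{\|G''\|_\infty}{n^2}+\frac{\|G'\|_\infty}{n^2}\Big(5D(\tilde\eta)+\frac{2n}H\Big).
\]
Consider
\[
S_H=\sum_x\sum_{j=1}^{\eta_x}\min(j,H)\in[0,Hn].
\]
A move from $x$ to $y$ lowers $S_H$ by $\min(\eta_x,H)-\min(\eta_y+1,H)=d_x(\tilde\eta)$. If $x$ is not free, then $d_x(\tilde\eta)=0$. Hence $\E\int_0^\infty D(\tilde\eta)\,dt\le Hn$.

The drift of $\int G\,d\pi[\eta]$ up to time $t_0$ is therefore bounded in $L^1$ by
\[
C_Gn^{-2}\big(t_0+Hn+t_0n/H\big)=O(n^{-1/4}).
\]
The martingale part has variance at most $t_0n\|G'\|_\infty^2n^{-4}=O(n^{-3/2})$.
\end{proof}

\section{An upper bound in terms of the empty vertices}\label{sec:upper}

Write $\eta=1-\xi+\zeta$, where $\xi=1-\sigma^1$ marks the empty vertices and $\zeta=\sum_{j\ge2}\sigma^j$ counts the surplus particles. Both have total mass $k$, and $k$ never increases. We use an energy that pairs $\zeta$ with $\xi$ and contains no interaction of either with itself.

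Let $K$ be the function on $\Z_n$ given by $K(i)=i(n-i)$ for $0\le i\le n$. Then
\begin{equation}\label{eq:K}
0\le K\le n^2/4,\qquad|K(i+1)-K(i)|\le n,\qquad\Delta K=-2+2n\one_{\{0\}} .
\end{equation}

\begin{theorem}\label{thm:upper}
If the initial configuration has $k_0$ empty vertices, then
\[
\E\tau_n=\E\int_0^\infty F\,dt\le36n^2k_0 .
\]
\end{theorem}

\begin{proof}
We may assume that $k_0\ge1$. Put
\[
W=\sum_{x,y}K(x-y)\zeta_x\xi_y,\qquad A=K*\xi,\qquad B=K*\zeta .
\]
By \eqref{eq:K}, the increments of $A$ and $B$ across an edge are at most $nk$, and
\[
\Delta A=-2k+2n\xi,\qquad\Delta B=-2k+2n\zeta .
\]

\textbf{Step 1.} We claim that
\begin{equation}\label{eq:LW}
\cL W\le-3k^2+6nkD .
\end{equation}
This is trivial when $k=0$, so let $k\ge1$. There are three kinds of moves from $x$ to $y$.
\begin{itemize}
\item If $\eta_x\ge2$ and $\eta_y\ge1$, a surplus particle moves, and $W$ changes by $A_y-A_x$.
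\item If $\eta_x=1$ and $\eta_y=0$, an empty vertex moves, and $W$ changes by $B_x-B_y$.
\item If $\eta_x\ge2$ and $\eta_y=0$, one unit of each of $\zeta$ and $\xi$ disappears. Then $W$ does not increase, and $d_x\ge1$.
\end{itemize}
Define
\[
\Lambda=\sum_{x,y}\Big[\sum_{j\ge2}b(\sigma^j;x,y)(A_y-A_x)+b(\sigma^1;x,y)(B_x-B_y)\Big].
\]
By Lemma~\ref{lem:layers}(b), a vertex with $d_x=0$ contributes equally to $\cL W$ and to $\Lambda$. A vertex with $d_x\ge1$ contributes at most $nk$ to $\cL W$ and at least $-4d_xnk$ to $\Lambda$. Thus $\cL W\le\Lambda+5nkD$.

Set $h^+_x=\sum_{j\ge2}h_x(\sigma^j)$ and $h^-_x=1-h_x(\sigma^1)$. By \eqref{eq:sbp} and $\sum_x\Delta B_x=0$,
\[
\Lambda=\sum_x\big(h_x^+\Delta A_x+h_x^-\Delta B_x\big)
=-2k\sum_x(h_x^++h_x^-)+2n\sum_x(h^+_x\xi_x+h^-_x\zeta_x).
\]
We have $h^+\ge\zeta/2$, $h^-\ge\xi$ and $h^+\xi=0$. If $h^-_x\zeta_x\ne0$, then both neighbours of $x$ are empty, so $h_x^-=\frac12$ and $\zeta_x=d_x$. It follows that $\Lambda\le-3k^2+nD$, which proves \eqref{eq:LW}.

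\textbf{Step 2.} We always have $0\le S-n=\sum_x(\eta_x-1)^2\le2k^2$. Lemma~\ref{lem:layers}(a) then gives $\E\int_0^\infty D\,dt\le k_0^2$. Since $W\ge0$ and $k\le k_0\le n$, Dynkin's formula and \eqref{eq:LW} yield
\[
3\E\int_0^\infty k(t)^2\,dt\le\tfrac14n^2k_0^2+6nk_0^3 .
\]
Therefore
\begin{equation}\label{eq:k2}
\E\int_0^\infty k(t)^2\,dt\le3n^2k_0^2 .
\end{equation}
In particular the process is absorbed almost surely.

\textbf{Step 3.} Let $T_i$ be the first time at which $k\le2^{-i}k_0$. On $[T_i,T_{i+1})$ we have $k\le2^{i+1}k^2/k_0$. Apply \eqref{eq:k2} from time $T_i$, using the strong Markov property, and sum over $i\ge0$:
\[
\E\int_0^\infty k(t)\,dt\le\sum_{i\ge0}\frac{2^{i+1}}{k_0}\cdot3n^24^{-i}k_0^2=12n^2k_0 .
\]
A free vertex either has height at least two or is adjacent to an empty vertex. Hence $F\le3k$, and the theorem follows from \eqref{eq:comp}.
\end{proof}

\section{Local equilibrium}\label{sec:local}

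From here on we fix initial configurations such that $\pi[\eta(0)]\to\mu$ weakly as $n\to\infty$. In this section we show that the process locally looks like a mixture of the measures $\nu_\lambda$.

\begin{proposition}\label{prop:class}
Let $\nu$ be a shift-invariant probability measure on $\N^\Z$. Suppose that $d_0=0$ almost surely, and that $\int\cL g\,d\nu=0$ for every bounded local $g$. Then $\nu$ is a mixture of the measures $\nu_\lambda$, $\lambda\ge0$.
\end{proposition}

\begin{proof}
We first show that, almost surely, no two heights differ by more than one. Otherwise, let $\ell$ be the least distance at which such a pair occurs with positive probability. Since $d_x=0$ for all $x$, we have $\ell\ge2$.

By minimality, the heights along such a pair and the vertices between them read
\[
j+2,\ j+1,\ \dots,\ j+1,\ j
\]
in one of the two directions. Fix such a pattern and position having positive probability, and let $x$ be its highest vertex. As $d_x=0$, the neighbour of $x$ inside the pattern has minimal height, so it receives a particle at rate at least $\frac12$. This move produces an event $E$ on which two specified vertices at distance $\ell-1$ have heights $j+2$ and $j$. We have $\nu(E)=0$, so $\cL\one_E\ge0$ almost surely. On the chosen pattern, $\cL\one_E\ge\frac12$. This contradicts $\int\cL\one_E\,d\nu=0$.

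By Lemma~\ref{lem:layers}(b), $\cL$ acts almost surely on local functions of the layer $\sigma^j$ as the exclusion generator with rates $b$. The law of each layer is thus shift-invariant and stationary. By Theorem~\ref{thm:Georgii} it is a mixture of the measures $\nu_r$.

On the event that $\sigma^j$ is not constant, the first paragraph gives $\eta=j-1+\sigma^j$. The restriction of $\nu$ to this event is therefore a mixture of the $\nu_\lambda$ with $j-1<\lambda<j$. These events are almost surely disjoint. Outside their union $\eta$ is constant, which corresponds to integer $\lambda$.
\end{proof}

Fix $T>0$. For large $n$, define a finite measure on $[0,T]\times\T\times\N^\Z$ by
\begin{equation}\label{eq:Mn}
\M_n(\Phi)=\frac1{n^3}\,\E\int_{t_0}^{Tn^2}\sum_{x\in\Z_n}\Phi\Big(\frac t{n^2},\frac xn,\theta_x\eta(t)\Big)\,dt .
\end{equation}
Every coordinate of $\eta$ has integral at most $T$ under $\M_n$, so this sequence is tight.

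\begin{lemma}\label{lem:local}
Every weak limit point of $\M_n$ has the form
\[
\M=dt\,ds\int\nu_\lambda\,m_{t,s}(d\lambda),
\]
where the $m_{t,s}$ are probability measures on $[0,\infty)$.
\end{lemma}

\begin{proof}
The marginal of $\M$ in $(t,s)$ is Lebesgue measure, so we can write $\M=dt\,ds\,\nu^{t,s}$. Let $G\in C_c^1((0,T)\times\T)$, and let $g$ be bounded and local. Shifting the summation index in \eqref{eq:Mn} gives
\[
\M_n\big(G\,(g\circ\theta_1-g)\big)=O(n^{-1}).
\]
Dynkin's formula for $n^{-3}\sum_xG(t/n^2,x/n)g(\theta_x\eta(t))$ gives
\[
\M_n(G\,\cL g)=O(n^{-2}).
\]
Finally, $\M_n(\min(d_0,1))=O(n^{-3/2})$ by Lemma~\ref{lem:initial}(a).

All these integrands are bounded and continuous, so the corresponding integrals vanish for $\M$. It suffices to test against the countably many indicators of finite patterns, since the other bounded local functions follow by dominated convergence. Hence $\nu^{t,s}$ satisfies the hypotheses of Proposition~\ref{prop:class} for almost every $(t,s)$. The mixing measure $m_{t,s}$ is the law under $\nu^{t,s}$ of the spatial average of $\eta$, and so depends measurably on $(t,s)$.
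\end{proof}

\section{Convergence to the nonlinear diffusion equation}

We next identify the measures $m_{t,s}$. The squared $H^{-1}$ distance between the process and a smooth profile has a quadratic variation term of the same order as its drift. The last identity of Lemma~\ref{lem:means} accounts exactly for this term.

\begin{theorem}\label{thm:hydro}
Let $\rho$ be the solution of \eqref{eq:PDE}. Then $\rho\ge0$, and for every $T>0$,
\[
\M_n\to dt\,ds\,\nu_{\rho(t,s)}\quad\text{weakly},\qquad
\E\big\|\pi[\eta(Tn^2)]-\rho(T)\big\|^2\to0 .
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $u,w$ be smooth on $[0,T]\times\T$, with $\partial_tu=\partial_s^2w$ and $\int_\T u=1$. Constants in this step may depend on $u,w$ and $T$. Set
\[
u^n_x(t)=n\int_{x/n}^{(x+1)/n}u(t/n^2,s)\,ds,\qquad w^n_x(t)=w(t/n^2,x/n).
\]
Then $\sum_xu^n_x=n$ and $\partial_tu^n=\Delta w^n+O(n^{-3})$. Define
\[
f=\eta-u^n,\qquad\psi=-\frac1{2n}K*f,\qquad Q=\sum_x\psi_xf_x .
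\]
Since $K(i)=n^2\kappa(i/n)$, formula \eqref{eq:kernel} gives $Q=n^3\|\pi[f]\|^2\ge0$. Since $\sum_xf_x=0$ and $\sum_x|f_x|\le Cn$, the properties \eqref{eq:K} give
\[
-\Delta\psi=f,\qquad|\psi_{x+1}-\psi_x|\le Cn,\qquad|\psi_x|\le Cn^2 .
\]
A move from $x$ to $y$ changes $Q$ by $2(\psi_y-\psi_x)+1-\frac1n$. By Lemma~\ref{lem:layers}(c),
\[
\cL Q\le-2\sum_xf_xh_x+F+CnD .
\]
The explicit dependence on time contributes
\[
\partial_tQ=-2\sum_x\psi_x\partial_tu^n_x=2\sum_xf_xw^n_x+O(1).
\]
Introduce the function
\[
\Psi(t,s,\eta)=\big(\eta_0-u(t,s)\big)\big(h_0-w(t,s)\big)-\tfrac12\chi_0 .
\]
Replacing the cell averages of $u$ by point values costs $O(1)$, because $\sum_xh_x\le n$. Thus
\[
(\partial_t+\cL)Q\le-2\sum_x\Psi(t/n^2,x/n,\theta_x\eta)+CnD+C .
\]
Integrate over $[t_0,Tn^2]$, take expectations, and divide by $n^3$. By Lemma~\ref{lem:initial}(a), the last two terms contribute $O(n^{-1/2})$. By Lemma~\ref{lem:initial}(b), $\pi[\eta(t_0)]\to\mu$ weakly in probability. Since $n^{-3}Q$ is bounded, \eqref{eq:kernel} shows that $n^{-3}\E Q(t_0)\to\|\mu-u(0)\|^2$. We obtain
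\begin{equation}\label{eq:key}
\E\big\|\pi[\eta(Tn^2)]-u(T)\big\|^2+2\M_n(\Psi)\le\|\mu-u(0)\|^2+o(1).
\end{equation}

\textbf{Step 2.} Take a subsequence along which $\M_n\to\M$, with $\M$ as in Lemma~\ref{lem:local}. The function $\Psi$ is continuous. It is bounded below, because $\eta_0/2\le h_0\le\eta_0$. Hence $\M(\Psi)\le\liminf\M_n(\Psi)$. By Lemma~\ref{lem:means},
\[
\int\Psi\,d\nu_\lambda=(\lambda-u)(\varphi(\lambda)-w).
\]
Along the subsequence, \eqref{eq:key} therefore gives
\begin{multline}\label{eq:Young}
\limsup_n\E\big\|\pi[\eta(Tn^2)]-u(T)\big\|^2\\
+2\int_0^T\!\!\int_\T\int(\lambda-u)(\varphi(\lambda)-w)\,m_{t,s}(d\lambda)\,ds\,dt\le\|\mu-u(0)\|^2 .
\end{multline}
The choice $u=w=1$ shows that $\iiint\lambda^2\,m_{t,s}(d\lambda)\,ds\,dt<\infty$.

\textbf{Step 3.} Let $u_\epsilon$ and $w_\epsilon$ be the convolutions of $\rho$ and $\varphi(\rho)$ with one smooth space-time mollifier of width $\epsilon$, chosen to average over later times only. This pair is admissible in Step 1. By Theorem~\ref{thm:Lions}, as $\epsilon\to0$,
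\[
(u_\epsilon,w_\epsilon)\to(\rho,\varphi(\rho))\ \text{ in }L^2((0,T)\times\T),\qquad
\|u_\epsilon(0)-\mu\|+\|u_\epsilon(T)-\rho(T)\|\to0 .
\]
The second moment bound from Step 2 lets us pass to the limit in \eqref{eq:Young}:
\[
\limsup_n\E\big\|\pi[\eta(Tn^2)]-\rho(T)\big\|^2
+2\iiint(\lambda-\rho)(\varphi(\lambda)-\varphi(\rho))\,m_{t,s}(d\lambda)\,ds\,dt\le0 .
\]
Since $\varphi$ is strictly increasing, both terms vanish, and $m_{t,s}=\delta_{\rho(t,s)}$ almost everywhere. In particular $\rho\ge0$. Every subsequence has a further subsequence with these limits, which completes the proof.
\end{proof}

\section{The stabilization time}

Theorem~\ref{thm:hydro} counts the steps taken up to time $Tn^2$, and Theorem~\ref{thm:upper} bounds those that remain. Together they give our main result.

\begin{theorem}\label{thm:main}
Suppose that $\pi[\eta(0)]\to\mu$ weakly, and let $\rho$ solve \eqref{eq:PDE}. Then
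\[
c(\mu)=\int_0^\infty\!\!\int_\T a(\rho)\,ds\,dt
\]
is finite, and $\E\big|n^{-3}\tau_n-c(\mu)\big|\to0$.
\end{theorem}

\begin{proof}
By \eqref{eq:comp} and Theorem~\ref{thm:upper},
\[
\E\Big|\tau_n-\int_0^\infty F\,dt\Big|\le6n^{3/2}.
\]
Also $\int_0^{t_0}F\,dt\le n^{5/2}$. It remains to study $\int_{t_0}^\infty F\,dt$.

\textbf{Step 1.} Fix $T$, and put
\[
I_n=n^{-3}\int_{t_0}^{Tn^2}F\,dt,\qquad c_T=\int_0^T\!\!\int_\T a(\rho).
\]
We show that $I_n\to c_T$ in $L^1$. Let $\bar\chi_\ell=\ell^{-1}(\chi_1+\dots+\chi_\ell)$, so that $F=\sum_x\bar\chi_\ell(\theta_x\eta)$. For every continuous function $g(t,s)$,
\[
\E|I_n-\M_n(g)|\le\M_n(|\bar\chi_\ell-g|).
\]
Let $n\to\infty$, using Theorem~\ref{thm:hydro}. Then let $\ell\to\infty$, using the ergodicity of $\nu_\lambda$ and Lemma~\ref{lem:means}. This gives
\[
\limsup_n\E\Big|I_n-\int_0^T\!\!\int_\T g\Big|\le\int_0^T\!\!\int_\T|a(\rho)-g| .
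\]
The claim follows by approximating $a(\rho)$ in $L^1$ by continuous functions. Theorem~\ref{thm:upper} gives $\E I_n\le36$, so $c(\mu)=\lim_{T\to\infty}c_T\le36$.

\textbf{Step 2.} Since $k$ is nonincreasing,
\[
\Big(T-\frac{t_0}{n^2}\Big)\frac{\E k(Tn^2)}n\le\M_n(\one\{\eta_0=0\}).
\]
By Theorem~\ref{thm:hydro}, the right side converges to $\int_0^T\int_\T(1-\rho)_+$. By \eqref{eq:L2} and the Cauchy--Schwarz inequality, this limit is at most $\sqrt T$. The Markov property and Theorem~\ref{thm:upper} now give
\[
\limsup_nn^{-3}\,\E\int_{Tn^2}^\infty F\,dt\le36\limsup_n\frac{\E k(Tn^2)}n\le\frac{36}{\sqrt T}.
\]
Combine this with Step 1 and let $T\to\infty$.
\end{proof}

It remains to show that $c(\mu)$ is positive. The function $a$ vanishes only at the integers, where $\varphi(\lambda)=\lambda$. So if $c(\mu)$ were zero, $\rho$ would be an integer-valued solution of the linear heat equation. The next statement makes this quantitative.

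\begin{proposition}\label{prop:pos}
Let $p$ solve $\partial_tp=\partial_s^2p$ on $\T$ with $p(0)=\mu$. Then
\[
c(\mu)\ge\frac{16}{25}\int_0^\infty\!\!\int_\T\dist(p(t,s),\Z)^2\,ds\,dt .
\]
In particular, $c(\mu)>0$ unless $\mu$ is Lebesgue measure.
\end{proposition}

\begin{proof}
Apply \eqref{eq:energy} to $v=\rho-p$ and $w=\varphi(\rho)-p$. This gives
\[
\int_0^T\!\!\int_\T(\rho-p)(\varphi(\rho)-p)\le0 .
\]
By the Cauchy--Schwarz inequality,
\[
\|\rho-p\|_{L^2}\le\|\rho-\varphi(\rho)\|_{L^2},
\]
where the norms are taken on $(0,T)\times\T$. By \eqref{eq:phi} and \eqref{eq:alg},
\[
\dist(\lambda,\Z)^2\le r(1-r)\le a(\lambda)
\]
and
\[
(\lambda-\varphi(\lambda))^2=\frac{r(1-z)^3}{4(1+z)}\,a(\lambda)\le\frac{z(1-z)^3}2\,a(\lambda)\le\frac{a(\lambda)}{16}.
\]
Therefore
\[
\|\dist(p,\Z)\|_{L^2}\le\|\dist(\rho,\Z)\|_{L^2}+\|\rho-p\|_{L^2}\le\tfrac54\,c(\mu)^{1/2}.
\]
Let $T\to\infty$ to obtain the inequality. If $c(\mu)=0$, then $p$ is continuous and integer-valued for $t>0$. It is then identically $1$, and $\mu$ is Lebesgue measure.
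\end{proof}

\begin{corollary}\label{cor:pile}
If all $n$ particles start at one vertex, then $\tau_n/n^3\to c(\delta_0)$ in $L^1$, and $c(\delta_0)>1/1600$. In particular, $\E\tau_n\sim c(\delta_0)n^3$.
\end{corollary}

\begin{proof}
By symmetry the vertex may be taken to be $0$, and Theorem~\ref{thm:main} applies with $\mu=\delta_0$. In this case
\[
p(t,s)=1+2\sum_{j\ge1}e^{-4\pi^2j^2t}\cos2\pi js .
\]
Let $t_1$ satisfy $e^{-4\pi^2t_1}=\frac15$. For $t\ge t_1$ we have $|p-1|\le\frac12$, and hence
\[
\int_\T\dist(p,\Z)^2\,ds=\int_\T(p-1)^2\,ds\ge2e^{-8\pi^2t}.
\]
Integrating over $t\ge t_1$ and using Proposition~\ref{prop:pos}, we get
\[
c(\delta_0)\ge\frac{16}{25}\cdot\frac1{100\pi^2}>\frac1{1600}. \qedhere
\]
\end{proof}

\end{document}
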